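\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\doubleroot}[1]{\lceil 2\sqrt{#1}-1\rceil}

\begin{document}

\title{Counting Blanks in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $d$-dimensional box (``cake'') contains $m$ non-overlapping axes-parallel boxes (``toppings''). We may enlarge the toppings, and must fill the rest of the cake with blank boxes. How many blanks are needed? In the plane, Akopyan and Segal-Halevi showed that the worst-case answer is $m-\doubleroot{m}$.

We determine the exponent in every dimension. The answer is $m^{\tau_d}$ up to a polylogarithmic factor, where $\tau_d\sim\sqrt d$ is the largest fractional matching number of an intersecting family on $d$ points. For $3\le d\le 7$, and for infinitely many other $d$, it is $\Theta(m^{\tau_d})$. The same exponent holds for convex pieces and for binary space partitions of disjoint boxes. In the plane, we find the exact bound for rectilinear cakes that are not simply-connected.
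\end{abstract}

\section*{Introduction}

A cake $C$ carries toppings $Z_1,\dots,Z_m$ with pairwise disjoint interiors. It has to be partitioned into pieces $Z'_1,\dots,Z'_{m+b}$ of a prescribed shape, with $Z_k\subseteq Z'_k$ for $k\le m$. The last $b$ pieces are the \emph{blanks}, and we would like to have few of them.

Akopyan and Segal-Halevi \cite{AS} posed this problem and solved it for several planar shapes. For axes-parallel rectangles, they proved that $m-\doubleroot{m}$ blanks always suffice and are sometimes necessary. If the cake is a simply-connected rectilinear polygon with $T$ reflex vertices, their bound increases by $T$. These bounds are exact, so we improve them by removing their two hypotheses: that the cake is planar, and that it is simply-connected.

In higher dimensions the answer depends on the following number. Write $[d]=\{1,\dots,d\}$. A family $\cF$ of nonempty subsets of $[d]$ is \emph{intersecting} if every two of its members meet. A \emph{fractional matching} of $\cF$ is a choice of weights $y_S\ge0$, $S\in\cF$, such that every $i\in[d]$ has \emph{load} $\ell_i:=\sum_{S\ni i}y_S\le 1$. It is \emph{perfect} if all loads equal $1$. Its \emph{value} is $\sum_S y_S$, and $\nu(\cF)$ denotes the largest possible value. Put
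\[
\tau_d:=\max\{\nu(\cF):\ \cF\text{ is an intersecting family on }[d]\}.
\]
This number is familiar from the theory of covering designs \cite{Mills,Furedi}. It satisfies $\tau_d=(1-o(1))\sqrt d$, and some of its values are:
\[
\begin{array}{c|cccccccc}
d&2&3&4&5&6&7&12&13\\ \hline
\tau_d&1&3/2&5/3&9/5&2&7/3&3&13/4
\end{array}
\]
Throughout, a \emph{box} is closed, axes-parallel and full-dimensional, and implied constants depend only on $d$. We treat three cases.

\medskip
\textbf{1.} The cake, the toppings and the pieces are boxes in $\R^d$, $d\ge3$. The worst-case number of blanks is $\Omega(m^{\tau_d})$ and $O(m^{\tau_d}\log^{O(1)}m)$. It is $\Theta(m^{\tau_d})$ for $3\le d\le7$, and also for $d=q^2+q$ and $d=q^2+q+1$ whenever $q$ is a prime power. In the other dimensions we leave the logarithmic gap open.

\textbf{2.} The cake and the toppings are boxes, but the pieces may be any convex bodies. The exponent is still $\tau_d$.

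\textbf{3.} The cake is a rectilinear polygon with $T$ reflex vertices and $h$ \emph{windows} (bounded components of its complement). The toppings and the pieces are axes-parallel rectangles. The worst-case number of blanks is exactly $m+T-h-\doubleroot{m}$.

\medskip
The closest earlier work in higher dimensions concerns \emph{binary space partitions} (BSPs), in which space is cut recursively by hyperplanes until the given objects are separated; see the survey \cite{Toth}. Paterson and Yao \cite{PY} found the worst-case size $\Theta(m^{3/2})$ for axes-parallel objects in $\R^3$, so our upper bound for $d=3$ is theirs. Dumitrescu, Mitchell and Sharir \cite{DMS} found $\Theta(m^{5/3})$ for disjoint $2$-dimensional rectangles in $\R^4$, and $\Theta(m^{d/(d-k)})$ for disjoint $k$-dimensional rectangles in $\R^d$ when $k<d/2$. All these exponents are below $2$. For full-dimensional boxes, Hershberger, Suri and T\'oth \cite{HST} proved the upper bound $O(m^{(d+1)/3})$, assuming that the boxes fill the cake.

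Our upper bound is attained by a BSP, and our lower bounds apply to BSPs. Hence the worst-case size of a smallest BSP for $m$ disjoint boxes in $\R^d$ is $m^{\tau_d+o(1)}$, whether or not the cuts must be axes-parallel. This improves the bound of \cite{HST} for every $d\ge5$, without the filling assumption.

Intersecting families arise because two disjoint boxes must be separated in some coordinate. This observation is standard in the study of disjoint subcubes of the Boolean cube (unambiguous DNFs), where projective planes have also been used for lower bounds \cite{Goos,BBGJK}. Our lower bound combines it with a volume count and with the small dispersion of the Halton sequence \cite{RT}. Our upper bound uses weighted median cuts, in the manner of Chan \cite{Chan}. The number of cuts in each direction is chosen afresh in each cell, by the linear program dual to the one in the lower bound.

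Sections 1--3 deal with cases 1--3, and Section \ref{sec:open} lists what remains open.

\section{Box Cake and Box Pieces}

Here the cake, the toppings and the pieces are boxes in $\R^d$. Call the dimension $d$ \emph{saturated} if every intersecting family $\cF$ on $[d]$ with $\nu(\cF)=\tau_d$ has a perfect fractional matching of value $\tau_d$.

\begin{theorem}\label{thm:main}
Fix $d\ge3$ and let $\tau=\tau_d$. For any $m\ge2$ interior-disjoint boxes $Z_1,\dots,Z_m$ in a box $C\subset\R^d$, one can partition $C$ into boxes $Z'_1,\dots,Z'_{m+b}$, with $Z_k\subseteq Z'_k$ for $k\le m$, so that
\[
b=O\bigl(m^{\tau}(\log m)^{(d-1)\tau}\bigr).
\]
If $d$ is saturated, one can achieve $b=O(m^\tau)$. Conversely, for every $d\ge 3$ and every large $m$, some arrangement forces $b=\Omega(m^\tau)$ in all such partitions.
\end{theorem}

A \emph{fractional cover} of $\cF$ is a vector $a\in\R_{\ge0}^d$ with $\sum_{i\in S}a_i\ge1$ for all $S\in\cF$. By linear programming duality, $\nu(\cF)$ is the minimum of $\sum_i a_i$ over fractional covers, and the minimum is attained at a rational vector. The empty family has $\nu=0$.

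The next lemma makes the theorem explicit. The values in it are known \cite{Mills,Furedi}; we give a proof because we also need saturation.

\begin{lemma}\label{lem:values}
\emph{(a)} $\tau_3=3/2$, $\tau_4=5/3$ and $\tau_5=9/5$. If there is a projective plane of order $q\ge2$, then $\tau_{q^2+q}=q$ and $\tau_{q^2+q+1}=q+\frac1{q+1}$. All these dimensions are saturated.

\emph{(b)} $\tau_d$ is non-decreasing, $\tau_d\le\sqrt d$, and $\tau_d=(1-o(1))\sqrt d$.
\end{lemma}

\begin{proof}
Let $y$ be any fractional matching of value $\tau=\tau_d$ of an intersecting family, and discard the sets of weight zero. Every remaining set $S$ satisfies
\begin{equation}\label{eq:size}
|S|\ \ge\ \sum_{i\in S}\ell_i\ =\ \sum_{S'}y_{S'}|S\cap S'|\ \ge\ \tau+(|S|-1)y_S .
\end{equation}
So $|S|\ge\tau$, and $|S|>\tau$ if $\tau>1$. Also,
\begin{equation}\label{eq:load}
\sum_S y_S|S|=\sum_i\ell_i\le d,\qquad\text{with equality if and only if $y$ is perfect.}
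\end{equation}

(a) The lines of a projective plane of order $q$, each with weight $1/(q+1)$, give the value $d/(q+1)$ for $d=q^2+q+1$. If we delete one point and all lines through it, and use the weight $1/q$, we get the value $d/(q+1)$ for $d=q^2+q$. In both cases $\tau\ge q$ and $\tau>1$, so all sets used by $y$ have at least $q+1$ elements. By \eqref{eq:load}, $\tau=d/(q+1)$ and $y$ is perfect. The same argument, with the triangle $\{12,13,23\}$ and $q=1$, settles $d=3$.

For $d=4$, the sets $12,13,14,234$ with weights $\frac13,\frac13,\frac13,\frac23$ show that $\tau\ge5/3$. By \eqref{eq:size}, $y$ uses no singletons and gives each pair weight at most $1/3$. It uses at most three pairs. Hence $\sum y_S|S|\ge3\tau-1\ge4$, and \eqref{eq:load} forces equality throughout.

For $d=5$, the sets $12,13,145,234,235$ with weights $\frac15,\frac15,\frac35,\frac25,\frac25$ show that $\tau\ge9/5$. So $y$ uses no singletons and gives each pair weight at most $1/5$. Suppose it uses $k\ge3$ pairs. They form a triangle or a star. For a triangle, weight $1/2$ on its vertices is a fractional cover. For a star, every set contains either all the leaves, or the center and a leaf; so weight $1-1/k$ on the center and $1/k$ on each leaf is a fractional cover. As $k\le4$, both cases give $\tau\le7/4$, a contradiction. Hence $\sum y_S|S|\ge3\tau-2/5\ge5$, and again equality holds throughout.

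(b) Monotonicity is clear, and $\tau^2\le d$ follows from $|S|\ge\tau$ and \eqref{eq:load}. By (a), $\tau_d\ge q$ for the largest prime $q$ with $q^2+q\le d$. This prime is $(1-o(1))\sqrt d$ by the prime number theorem.
\end{proof}

\subsection{Lower bound}\label{sub:lower}

Let $C=[0,1]^d$. Fix an intersecting family $\cF$ and a fractional matching $y$ of it with value $\tau$. Each topping will be very thin in the directions of one member of $\cF$, and will span the cake in all other directions.

Let $p_1,\dots,p_d$ be the first $d$ primes. If $k=\sum_j c_jp_i^{\,j}$ in base $p_i$, put $x_i(k)=\sum_j c_jp_i^{-j-1}\in[0,1)$. These are the coordinates of the Halton sequence. The map $k\mapsto x_i(k)$ is injective. Moreover, for an interval $[jp_i^{-e},(j+1)p_i^{-e})\subseteq[0,1)$, the indices $k$ with $x_i(k)$ in this interval form one residue class modulo $p_i^e$.

Let $n=\lfloor m/(2|\cF|)\rfloor$. Assign a set $S_k\in\cF$ to each $k\in[m]$, so that every member of $\cF$ is assigned to some $2n$ consecutive indices. Let $Z_k$ be the box whose $i$-th side is
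\begin{equation}\label{eq:toppings}
[x_i(k),\,x_i(k)+\eta]\quad\text{if } i\in S_k,\qquad\qquad [0,1]\quad\text{if } i\notin S_k .
\end{equation}
Here $\eta>0$ is so small that, for each $i$, the short intervals are pairwise disjoint and lie in $[0,1]$. Since $\cF$ is intersecting, any two toppings are short in a common direction, and so they are disjoint.

In a partition as in the theorem, the interior of each piece meets at most one topping. Let $B\subseteq C$ be any box with this property, and let $\lambda_1,\dots,\lambda_d$ be its side lengths. With $K=\prod_{i=1}^d 2p_i$, we claim that
\begin{equation}\label{eq:projection}
\prod_{i\in S}\lambda_i< K/n\qquad\text{for every } S\in\cF .
\end{equation}
Choose integers $e_i$ with $\lambda_i/(2p_i)<p_i^{-e_i}\le\lambda_i/2$. The interior of the $i$-th side of $B$ then contains an interval $I_i$ of the form $[jp_i^{-e_i},(j+1)p_i^{-e_i})$. By the Chinese remainder theorem, the indices $k$ with $x_i(k)\in I_i$ for all $i\in S$ form a residue class modulo $M=\prod_{i\in S}p_i^{e_i}$. If \eqref{eq:projection} fails for $S$, then $M\le n$, so this class contains two indices with $S_k=S$. The interior of $B$ meets both of the corresponding toppings, a contradiction.

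Since $\lambda_i\le1$ and $\ell_i\le1$, we obtain
\[
\vol(B)=\prod_i\lambda_i\le\prod_i\lambda_i^{\ell_i}
=\prod_{S\in\cF}\Bigl(\prod_{i\in S}\lambda_i\Bigr)^{y_S}\le(K/n)^\tau .
\]
The cake has volume $1$, so $m+b\ge(n/K)^\tau$. As $\tau\ge3/2$, this gives $b=\Omega(m^\tau)$. \qed

\subsection{Upper bound part A: Cutting a single cell}

We will not enlarge the toppings at all. A \emph{cell} is a box $Q=\prod_i[u_i,v_i]\subseteq C$. A \emph{guillotine partition} of a cell is obtained from it by repeatedly cutting one of the current cells in two by a hyperplane orthogonal to an axis.

\begin{definition}
A topping $Z$ \emph{crosses} a cell $Q$ if their interiors meet and $Q\not\subseteq Z$. In this case, the \emph{type} of $Z$ in $Q$ is the nonempty set of all $i$ such that the $i$-th side of $Z$ has an endpoint in $(u_i,v_i)$. A cell that is crossed by no topping is \emph{finished}.
\end{definition}

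It suffices to partition $C$ into few finished cells. Each of them either lies in a topping or is interior-disjoint from all toppings, and the cells of the second kind serve as the blanks.

\begin{lemma}\label{lem:types}
The types that occur in a cell form an intersecting family.
\end{lemma}

\begin{proof}
Take two toppings that cross $Q$. For some $i$, their $i$-th sides have disjoint interiors. Both sides overlap $(u_i,v_i)$, so neither contains it. Hence both have an endpoint in it.
\end{proof}

We measure progress by counting faces of toppings.

\begin{definition}
For nonempty $S\subseteq[d]$, an \emph{$S$-face} is a pair $(Z,z)$, where $Z$ is a topping, $z\in\R^S$, and each $z_i$ is an endpoint of the $i$-th side of $Z$. It is \emph{alive} in $Q$ if $Z$ crosses $Q$ and $u_i<z_i<v_i$ for all $i\in S$. If in addition $S$ is the type of $Z$ in $Q$, the face is a \emph{mark} of $Q$, of type $S$.
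\end{definition}

A face that is alive in a subcell of $Q$ is alive in $Q$. The number of marks of a crossing topping is the product, over $i$ in its type, of the number of endpoints (one or two) that its $i$-th side has in $(u_i,v_i)$.

Let $R\ge1$ be a parameter. Give each mark of type $S$ the weight $R^{|S|-1}$, and let $\Phi(Q)$ be the total weight of the marks of $Q$. Then
\begin{equation}\label{eq:start}
\Phi(C)\le\Phi_0:=2^dR^{d-1}m,\qquad\text{and a cell with $\Phi(Q)<1$ is finished.}
\end{equation}

\begin{lemma}\label{lem:shrink}
For cells $Q'\subseteq Q$, the value $\Phi(Q')$ is at most $\Phi(Q)/R$ plus the weight of the marks of $Q$ that are alive in $Q'$.
\end{lemma}

\begin{proof}
A topping that crosses $Q'$ also crosses $Q$, and its type in $Q'$ is contained in its type in $Q$. If the types are equal, then its marks in $Q'$ are marks of $Q$ that are alive in $Q'$. Otherwise, it has no more marks in $Q'$ than in $Q$, and they are lighter by a factor of at least $R$.
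\end{proof}

\begin{lemma}\label{lem:median}
Let $\kappa_1,\dots,\kappa_d\ge0$ be integers. Suppose some faces alive in $Q$ are given positive weights with total $w$. Multiply the weight of each $S$-face by $\prod_{i\in S}2^{\kappa_i}$. Then $Q$ has a guillotine partition into $2^{\kappa_1+\dots+\kappa_d}$ cells, in each of which the given faces that are alive have total new weight at most $w$.
\end{lemma}

\begin{proof}
We use induction on $\sum\kappa_i$; there is nothing to prove if the sum is zero. Pick $i$ with $\kappa_i>0$, and consider the given $S$-faces with $i\in S$. Cut $Q$ orthogonally to the $i$-th axis at a weighted median of their coordinates $z_i$, or anywhere if there are no such faces. In each of the two parts, at most half of their weight is alive. So, after doubling their weights, each part has alive weight at most $w$. Now apply the induction hypothesis to both parts, with $\kappa_i$ decreased by one.
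\end{proof}

There are finitely many intersecting families on $[d]$. Fix an optimal rational fractional cover for each of them. Let $N=N(d)$ be a common denominator of all these covers, and put $r=2^N$.

\begin{lemma}\label{lem:step}
Let $\cH$ be any subfamily of the types that occur in a cell $Q$. Let $W$ be the weight of the marks of $Q$ whose type is not in $\cH$. Then $Q$ has a guillotine partition into $r^{\nu(\cH)}\le r^\tau$ cells $Q'$, each satisfying
\[
\Phi(Q')\le\frac{\Phi(Q)}{r}+\frac{\Phi(Q)}{R}+W .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:types}, $\cH$ is intersecting. Let $a$ be its fixed cover. Apply Lemma \ref{lem:median}, with $\kappa_i=Na_i$, to the marks whose type is in $\cH$. This gives $r^{\nu(\cH)}$ cells. The weight of each of these marks is multiplied by at least $r$, so those alive in a given cell have original weight at most $\Phi(Q)/r$. The other marks weigh $W$ in total. Now apply Lemma \ref{lem:shrink}.
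\end{proof}

\subsection{Upper bound part B: Counting the cells in any dimension}

We may assume that $m$ is large. Put $L=\lceil2\log_2m\rceil$ and $R=rL$. Start from $C$. In each round, apply Lemma \ref{lem:step} to every current cell, taking $\cH$ to be the family of all its types, so that $W=0$. After $t$ rounds there are at most $r^{\tau t}$ cells, and each of them satisfies
\[
\Phi(Q)\le\Phi_0\,r^{-t}(1+1/L)^t .
\]
Let $t$ be the least integer with $r^t>3\Phi_0$. For large $m$ we have $3\Phi_0<m^2\le r^L$, so $t\le L$ and $(1+1/L)^t<3$. By \eqref{eq:start}, all cells are finished after $t$ rounds. Their number is at most
\[
r^{\tau t}\le(3r\Phi_0)^\tau=O\bigl(m^\tau(\log m)^{(d-1)\tau}\bigr).
\]
This proves the first upper bound. \qed

\subsection{Upper bound part C: Removing the logarithm}

Now let $d$ be saturated. We will take $R$ to be a constant, which loses a constant factor in every round. The loss is harmless in cells where $\nu(\cH)<\tau$. The other cells will be counted directly, by the following inequality. Let $g_S(Q)$ be the number of $S$-faces alive in $Q$.

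\begin{lemma}\label{lem:holder}
Let $y$ be a perfect fractional matching of value $\tau$, and put $\Psi(Q)=\prod_{S:\,y_S>0}g_S(Q)^{y_S}$. Then every guillotine partition $\cP$ of $C$ satisfies
\[
\sum_{Q\in\cP}\Psi(Q)\le(2^dm)^\tau .
\]
\end{lemma}

\begin{proof}
Suppose $Q$ is cut into $Q'$ and $Q''$ orthogonally to the $i$-th axis. If $i\notin S$, then $g_S(Q')$ and $g_S(Q'')$ are both at most $g_S(Q)$. If $i\in S$, then $g_S(Q')+g_S(Q'')\le g_S(Q)$. Since $\sum_{S\ni i}y_S=1$, H\"older's inequality gives $\Psi(Q')+\Psi(Q'')\le\Psi(Q)$. So the sum over $\cP$ is at most $\Psi(C)\le(2^dm)^\tau$.
\end{proof}

Choose $\gamma\in(0,1]$ such that every intersecting family on $[d]$ has either $\nu=\tau$ or $\nu\le\tau-\gamma$. Replace $N$ by a multiple of it, so that $r^\gamma\ge2\cdot3^\tau$. Put
\[
R=r,\qquad \rho=r/3>1,\qquad \Phi_t=\Phi_0\rho^{-t}=2^dr^{d-1}m\rho^{-t}.
\]
We construct guillotine partitions $\cP_0=\{C\},\cP_1,\cP_2,\dots$ such that $\Phi(Q)\le\Phi_t$ for all $Q\in\cP_t$.

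Given $Q\in\cP_t$, call a type \emph{heavy} if the marks of $Q$ of this type weigh at least $\Phi_t/(2^dr)$. Let $\cH(Q)$ be the family of heavy types. The remaining marks weigh at most $\Phi_t/r$. So Lemma \ref{lem:step} cuts $Q$ into $r^{\nu(\cH(Q))}$ cells, each with $\Phi\le3\Phi_t/r=\Phi_{t+1}$. Doing this for every $Q\in\cP_t$ defines $\cP_{t+1}$.

Call $Q$ \emph{rich} if $\nu(\cH(Q))=\tau$. A rich cell is cut into $r^\tau=3^\tau\rho^\tau$ cells. Any other cell is cut into at most $r^{\tau-\gamma}\le\rho^\tau/2$ cells.

To count the rich cells, fix an intersecting family $\cH$ with $\nu(\cH)=\tau$. By saturation, it has a perfect fractional matching $y$ of value $\tau$. Suppose $Q\in\cP_t$ and $\cH(Q)=\cH$. A single mark weighs at most $r^{d-1}$, so
\[
g_S(Q)\ge\frac{\Phi_t}{2^dr\cdot r^{d-1}}=\frac{m}{r\rho^t}\qquad\text{for all }S\in\cH .
\]
Hence $\Psi(Q)\ge(m/(r\rho^t))^\tau$. By Lemma \ref{lem:holder}, there are at most $(2^dr\rho^t)^\tau$ such cells. Summing over $\cH$, we see that $\cP_t$ has at most $A\rho^{\tau t}$ rich cells, where $A=2^{2^d}(2^dr)^\tau$ depends only on $d$. Therefore
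\[
\frac{|\cP_{t+1}|}{\rho^{\tau(t+1)}}\le\frac12\cdot\frac{|\cP_t|}{\rho^{\tau t}}+3^\tau A ,
\]
and by induction $|\cP_t|\le2\cdot3^\tau A\rho^{\tau t}$ for all $t$.

For the first $t$ with $\Phi_t<1$, all cells of $\cP_t$ are finished and $\rho^t=O(m)$. So $|\cP_t|=O(m^\tau)$, which completes the proof of Theorem \ref{thm:main}. \qed

\section{Box Cake and Convex Pieces}

We keep the cake and the toppings as boxes, and allow the pieces to be arbitrary convex bodies. In the plane, $2m-5$ convex blanks suffice for any $m\ge3$ convex toppings \cite{AS}. In $\R^d$, the upper bounds of Theorem \ref{thm:main} still apply, and the extra freedom does not lower the exponent.

\begin{theorem}\label{thm:convex}
Fix $d\ge3$. For every large $m$ there are $m$ disjoint boxes in $[0,1]^d$ with the following property. If $[0,1]^d$ is partitioned into convex bodies, and the interior of each body meets at most one of the boxes, then the number of bodies is $\Omega\bigl((m/\log m)^{\tau_d}\bigr)$. In particular, the same lower bound holds for the number of convex blanks.
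\end{theorem}

\begin{proof}
We use two known facts. Let $\pi_S$ denote the coordinate projection onto $\R^S$.
\begin{itemize}
\item There is a constant $K=K(d)$ such that, for $s\le d$ and $n\ge2$, a sample of $n$ independent uniform points in $[0,1]^s$ has, with positive probability, a point in the interior of every convex body in $[0,1]^s$ of volume at least $K(\log n)/n$. Indeed, a convex body contains an ellipsoid with at least $s^{-s}$ of its volume \cite{John}, and the $\varepsilon$-net theorem \cite{HW} applies to open ellipsoids, which have bounded VC-dimension.
\item If $y_S\ge0$ and $\sum_{S\ni i}y_S=1$ for all $i\in[d]$, then every compact $B\subset\R^d$ satisfies $\vol(B)\le\prod_S\vol(\pi_SB)^{y_S}$ \cite{Finner}. For $B\subseteq[0,1]^d$, this remains true for any fractional matching, as we can add the singletons $\{i\}$ with weights $1-\ell_i$.
\end{itemize}
Take $\cF$, $y$, $n$ and the sets $S_k$ as in Subsection \ref{sub:lower}, but choose the numbers $x_i(k)$ independently and uniformly in $[0,1]$. Almost surely they are distinct and smaller than $1$, so \eqref{eq:toppings} again defines disjoint toppings. For each $S\in\cF$, the points $(x_i(k))_{i\in S}$ with $S_k=S$ include two independent samples of size $n$. With positive probability, all $2|\cF|$ samples have the property in the first fact. Fix such an outcome.

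Let $B$ be a body of the partition. If $\vol(\pi_SB)\ge K(\log n)/n$ for some $S\in\cF$, then the interior of $\pi_SB$ contains two sample points. This interior is the projection of the interior of $B$, so the interior of $B$ meets two toppings, which is impossible. The second fact now gives $\vol(B)\le(K(\log n)/n)^{\tau_d}$, and the theorem follows.
\end{proof}

\section{Rectilinear Cake with Windows and Rectangular Pieces}

We return to the plane. The cake is now an axes-parallel polygon with $h$ windows: a connected region bounded by $h+1$ pairwise disjoint simple closed curves. If it has $T$ reflex vertices, then $T\ge4h$, and the number of its convex vertices is $V=T+4-4h$. The case $h=0$ of the next theorem is Theorem 4.1 of \cite{AS}.

\begin{theorem}\label{thm:windows}
For any $m\ge1$ interior-disjoint axes-parallel rectangles $Z_1,\dots,Z_m$ in such a cake $C$, one can partition $C$ into axes-parallel rectangles $Z'_1,\dots,Z'_{m+b}$, with $Z_k\subseteq Z'_k$ for $k\le m$, so that
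\[
b\le m+T-h-\doubleroot{m}.
\]
For all $m\ge1$, $h\ge0$ and $T\ge4h$, some cake and arrangement require this many blanks.
\end{theorem}

As in \cite{AS}, an arrangement is \emph{maximal} if no topping can be enlarged. Any arrangement becomes maximal if we replace each topping in turn by an admissible enlargement of largest area.

\subsection{Lower bound}

By \cite{AS} we may assume $h\ge1$. Theorem 3.1 of \cite{AS} provides an arrangement of $m$ toppings in $[0,1]^2$ that requires $m-\doubleroot{m}$ blanks, and we may take it to be maximal. By \cite[Section 3.2]{AS}, the toppings of a maximal arrangement cover the boundary of the square.

Choose distinct numbers $\varepsilon_1,\dots,\varepsilon_h\in(0,1/2)$, smaller than the height of every topping. From the rectangle $[0,2h+2]\times[0,1]$, remove the windows
\[
(2j-1,\,2j)\times(\varepsilon_j,\,1-\varepsilon_j),\qquad j=1,\dots,h .
\]
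From its top right corner, remove also a staircase that creates $T-4h$ reflex vertices, within the region $x>2h+1$, $y>1-\min_j\varepsilon_j$. The result is the cake $C$.

No topping can grow inside the square, and the first window prevents it from growing out of the square. So the blanks partition, separately, the uncovered part of the square and the closure $D$ of $C\cap\{x>1\}$.

The polygon $D$ has $T'=T-2$ reflex vertices and $h'=h-1$ windows. No axes-parallel segment through its interior joins two reflex vertices. A polygon with this property cannot be partitioned into fewer than $T'-h'+1$ rectangles; see \cite{Eppstein}. So $D$ needs $T-h$ blanks, in addition to the $m-\doubleroot{m}$ blanks in the square. \qed

\subsection{Upper bound part A: From pieces to walls}

Make the arrangement maximal. Then each side of each topping shares a segment of positive length either with an edge of $C$ or with the opposite side of another topping; otherwise we could push it outwards.

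Every reflex corner of the uncovered region is a corner of a topping or a reflex vertex of $C$. Prolong the vertical side or edge at this corner into the uncovered region, until it first meets a topping or the boundary of $C$. No reflex corners remain, so the uncovered region is now partitioned into rectangles. These are our $b$ blanks.

Consider the drawing formed by the boundaries of all $m+b$ pieces. A \emph{crossing} is a point from which the drawing continues in all four directions.

\begin{definition}
A \emph{wall} is either a maximal vertical segment of the drawing, or one of the parts into which the crossings divide a maximal horizontal segment. A wall is \emph{inner} if it contains no edge of $C$.
\end{definition}

No crossing lies in the relative interior of a side of a topping or of an edge of $C$. So each such side or edge lies in a single wall. Conversely, each wall contains such a side or edge, since every added segment is vertical and prolongs one of them.

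We compare, at each point of the drawing, the number of ends of walls with the number of corners of pieces:
\begin{center}
\begin{tabular}{l|cc}
Point & Ends & Corners\\ \hline
convex vertex of $C$ & 2 & 1\\
reflex vertex of $C$, three directions & 1 & 1\\
reflex vertex of $C$, four directions & 2 & 3\\
other point, three directions & 1 & 2\\
other point, four directions & 2 & 4
\end{tabular}
\end{center}
Since all pieces are rectangles, no other point is an end or a corner. If there are $s$ walls, and hence $2s$ ends, the table gives $4(m+b)=4s-3V-T$. The cake has $V+T$ edges, so $s\le V+T+c$, where $c$ is the number of inner walls. Substituting $V=T+4-4h$, we get
\begin{equation}\label{eq:walls}
m+b\le T-h+1+c .
\end{equation}

\subsection{Upper bound part B: Counting the inner walls}

An inner wall contains a side of a topping and overlaps no edge of $C$. By maximality, it contains a segment along which two toppings touch. Choose one such pair of toppings for each inner wall.

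For each horizontal inner wall, draw an arrow from the lower topping of its pair to the upper one. Every side lies in a single wall, so every topping has at most one outgoing and at most one incoming arrow. The arrows therefore split the toppings into paths, possibly consisting of a single topping, which we call \emph{columns}. In the same way, the vertical inner walls split the toppings into \emph{rows}. If there are $u$ columns and $v$ rows, then $c=(m-u)+(m-v)$.

\begin{lemma}\label{lem:rows}
A row and a column have at most one topping in common.
\end{lemma}

\begin{proof}
Otherwise, choose common toppings $A$ and $B$, with $A$ below $B$, such that no topping between them in the column belongs to the row. By symmetry, assume that $A$ is to the left of $B$.

Join the centers of $A$ and $B$ by the graph of a continuous function $f$, running through the interiors of the toppings of the row and the relative interiors of their contact segments. Extend $f$ to $\R$ by constants. Similarly, follow the column upwards by a curve, from a point $P$ in the relative interior of the top side of $A$ to a point $P'$ in the relative interior of the bottom side of $B$.

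The point $P$ is strictly above the graph of $f$, and $P'$ is strictly below it. So the curve meets the graph at a point $X\ne P,P'$. The height of $X$ is between the top of $A$ and the bottom of $B$, so $X$ is not on the constant extensions. Thus $X$ is interior to the union of the toppings of the row. But $X$ also lies in a topping of the column strictly between $A$ and $B$. This topping then overlaps a topping of the row, a contradiction.
\end{proof}

By Lemma \ref{lem:rows}, $uv\ge m$. Hence $u+v\ge\lceil2\sqrt m\rceil$ and $c\le2m-\lceil2\sqrt m\rceil$. Together with \eqref{eq:walls}, this gives $b\le m+T-h-\doubleroot{m}$. \qed

\section{Remarks and Open Questions}\label{sec:open}

\subsection{The logarithmic factor}

Is the worst-case number of blanks $\Theta(m^{\tau_d})$ in every dimension? By Theorem \ref{thm:main}, this can fail only if $d$ is not saturated, and we do not know whether every $d\ge3$ is saturated. The dimension $d=2$ is not, as the family $\{\{1\}\}$ shows. There the linear bound is true \cite{AS}, but axes-parallel BSPs of logarithmic depth may need size $\Omega(m\log m)$ \cite{Arya}. Our partitions have logarithmic depth, so unsaturated dimensions may require a different construction.

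\subsection{The exponent}

For each $d$, the number $\tau_d$ is rational and can be computed by solving finitely many linear programs. A closed formula is likely to be difficult: for $q\ge2$ and $d=q^2+q+1$, we have $\tau_d=q+\frac1{q+1}$ if and only if there is a projective plane of order $q$ (cf.\ \cite{Furedi}).

One direction is in Lemma \ref{lem:values}. For the other, take a basic optimal fractional matching, which uses at most $d$ sets. By \eqref{eq:size} and \eqref{eq:load}, each of them has size $q+1$ and weight at most $1/(q+1)$. So there are exactly $d$ sets, each of weight $1/(q+1)$. Equality in \eqref{eq:size} then shows that every two of them share exactly one point, so they are the lines of a projective plane.

\subsection{Convex toppings}

Theorem \ref{thm:convex} shows that $m$ disjoint convex toppings in $\R^d$ may require $m^{\tau_d-o(1)}$ convex blanks. Our upper bound relies on the toppings being axes-parallel. What is the correct exponent for arbitrary convex toppings?

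\end{document}
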